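\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\da}{\mathtt{DA}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title{On Appeal, Every School Choice Mechanism\\ Is Nearly Deferred Acceptance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Suppose that a family refused a school can win a place on appeal by showing that a lower-priority child was admitted. This right is known to give Immediate Acceptance one equilibrium that weakly Pareto dominates Deferred Acceptance (DA). We determine what it does to every mechanism and every equilibrium. With $N$ students, $m$ schools, strict priorities, an arbitrary prior and privately known costs of misreporting, only $O(m^{1/3}N^{2/3})$ students misreport on average, whatever the mechanism. The final assignment is weakly Pareto-dominated by DA with the same enrolments plus one seat per misreport. Both bounds are tight. If outside options are idiosyncratic, students' payoffs are close to those of DA at the final enrolments, and gains over DA at the published quotas must be paid for with extra seats. When schools are large, a mechanism therefore matters only through how many students each school ends up enrolling. For coarse priorities, we characterize when appeals make every mechanism nearly truthful.

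\medskip
\noindent\textbf{Keywords:} appeals, school choice, deferred acceptance, large markets.

\noindent\textbf{JEL:} D47, C78, D82.
\end{abstract}

\section{Introduction}

A school assignment need not be final when the algorithm stops. In England, about fifty thousand refusals are taken to an independent panel every year, and a family that wins receives a place on top of those already allocated. The authority that designs the mechanism chooses only a provisional outcome.

\citet{cho}, henceforth CHO, bring this second stage into the theory. In their main specification, an appeal succeeds when the school has admitted somebody with lower priority than the appellant. They prove that such appeals make Immediate Acceptance (IA) less manipulable. They also prove that, under complete information, IA then has a Nash equilibrium that weakly Pareto dominates truthful Deferred Acceptance (DA), against the classical ranking of \citet{es}. Their welfare comparison covers two mechanisms and one selected equilibrium, and it places no limit on the seats that appeals create.

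We ask two questions. How much room for strategic behavior does review leave, if the first stage can be any mechanism at all? And can any mechanism use that room to outperform DA, once DA is given the same seats? When schools are large and priorities are strict, very little room is left, and no mechanism can.

We keep the appeal rule of CHO and make the rest of the model general. The first stage is an arbitrary rule, which may be random, non-anonymous, or informed of true preferences. Preferences, priorities and information follow an arbitrary joint distribution. We add one ingredient: misreporting has a privately known cost, independent across families. The cost can be arbitrarily small, and with some probability it exceeds anything the family could gain.

Our first result concerns incentives. Under any mechanism with $m$ schools, the squared gains of the students who misreport sum to $O(m)$, however many students there are. Hence only a bounded number of families per school profit appreciably from misreporting. The reason is that a truthful family ends up at the best school whose cutoff it clears, and no family does better than that. Misreporting pays only by moving a cutoff, and $m$ cutoffs cannot respond to many families at once.

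Our main result concerns equilibrium outcomes. In every Bayes--Nash equilibrium of every mechanism, the expected share of the $N$ students who misreport is $O((m/N)^{1/3})$. Everybody weakly prefers DA run with the final enrolments plus at most one seat per misreport, and every truthful student does at least as well as under DA with one seat fewer per school than that. This is the Ergin--S\"onmez ranking again, in approximate form, but now for all mechanisms and under incomplete information. If outside options are idiosyncratic, the comparison becomes an equivalence: on average, a student's payoff differs from her DA payoff at the final enrolments by $O((m/N)^{1/3})$. Moreover, the total gain over DA at the published quotas is at most a constant per overbooked seat, up to the same error per student.

These results are approximations, and they say nothing about schools with a handful of seats. We show that the rate in the main result cannot be improved. We also show that the conclusion fails if no family is ever unconditionally truthful, and we identify exactly how coarse priorities can be before it breaks down.

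Section~\ref{sec:lit} reviews related work and Section~\ref{sec:setting} the institution. Section~\ref{sec:model} contains the model and results, and Section~\ref{sec:conclusion} concludes.

\section{Related Literature}\label{sec:lit}

\paragraph{Models with appeals.}
The two-stage structure and the uphold rules are due to CHO. \citet{kojima} shows that no mechanism is stable, strategy-proof and immune to misreporting followed by an appeal, unless priorities are acyclic. \citet{dhv} characterize the assignments that a student cannot contest from her own information. None of these papers describes the equilibria of an arbitrary mechanism under review.

\paragraph{Immediate versus Deferred Acceptance.}
Without appeals, IA's Nash outcomes are the stable matchings \citep{es}, and sincere students lose priority to sophisticated ones \citep{ps}. \citet{bgr} reexamine the second conclusion under coarse priorities. With ties, IA can outperform DA by eliciting preference intensities \citep{acy}. Our results show that, under review, such advantages require large ties or extra seats. The idea that improving on DA requires seating more students goes back to \citet{apr} and \citet{am}, who prove it for strategy-proof mechanisms.

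\paragraph{Price taking in large markets.}
We use the cutoff description of stability of \citet{al}. The closest antecedent is \citet{ach}. They study DA with a fixed number of schools and i.i.d.\ full-support types. Assuming that each student is truthful with some probability, they prove that approximate equilibria are asymptotically stable. We borrow that assumption. Their argument relies on the structure of DA, whereas ours covers every mechanism and prior and gives finite bounds that depend on market size only through $m$ and $N$. \citet{ab} show that envy-free semi-anonymous mechanisms are strategy-proof in the large, for a fixed finite type space and i.i.d.\ reports. \citet{kmrw} design one mechanism whose cutoffs are insensitive to each report. We do not design the cutoffs, and they may be very sensitive.

\paragraph{Pivotal players.}
That few independent agents can influence a common outcome is the theme of \citet{mp}, \citet{flp} and \citet{ans}. Here the outcome is a vector of $m$ cutoffs and every student cares about a different function of it. We control it by iterating Doob's inequality, as in \citet{cairoli}, within the argument used for level-one inequalities for Boolean functions \citep{odonnell}. \citet{hmrrv} use the statistical complexity of prices in a related way, to bound over-demand. Our lower bound adapts the costly voting model of \citet{pr}.

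\section{Institutional Setting}\label{sec:setting}

CHO describe the English and Northern Irish procedures in detail. We use three features of their account. A family can challenge only a refusal by a school that it listed. A panel must uphold the challenge if the admissions criteria were misapplied to the child's detriment, which CHO represent as the admission of a lower-priority child. Finally, the remedy is an additional place, so nobody already admitted loses a seat.

Like CHO, we take appeals to be free and lists to be of unrestricted length. Their probabilistic rule, which represents the discretion of panels, is treated in Appendix~\ref{app:rules}.

\section{Model}\label{sec:model}

There is a set $I$ of $N$ students and a set $S$ of $m$ schools with quotas $q_s\ge1$. The outside option is $\emptyset$. A state $\omega$, drawn from an arbitrary prior, specifies:
\begin{itemize}
\item utilities $u_i(s)\le1$ for $s\in S$ and $u_i(\emptyset)\in[0,1]$, with no indifferences;
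\item a priority score $p_{is}$ for each student and school, with no ties at any school;
\item a signal $t_i$ for each student, which reveals her own utilities and possibly much more;
\item the outcome of any lottery used by the mechanism.
\end{itemize}
Each student submits an ordered list of schools. The \emph{truthful} list contains the schools she prefers to $\emptyset$, in her true order, and any other list is a \emph{misreport}. A \emph{mechanism} is any measurable map from the state and the lists to a matching that respects the quotas.

For a matching $\mu$, we write $u_i(\mu)$ for $u_i(\mu_i)$. Student $i$ has \emph{justified envy} if she prefers to $\mu_i$ a school that enrols somebody with a lower score. A matching is \emph{stable for capacities} $k\in\mathbb{Z}_{\ge0}^S$ if it respects $k$, gives nobody a school worse than $\emptyset$, has no justified envy, and leaves no seat empty at a school that some student prefers to her assignment. We write $\da(k)$ for the outcome of student-proposing DA under true preferences and capacities $k$. It is stable for $k$, and every student weakly prefers it to every other matching that is stable for $k$ \citep{gs}.

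\paragraph{The appeals process.}
After the first stage, a student appeals to the schools that she listed above her assignment, or to all listed schools if her assignment is not on her list. Under the \emph{strict rule}, her appeal to $s$ is upheld if the first stage assigned to $s$ somebody with a lower score. She then takes her favourite among her first-stage assignment, her upheld appeals and $\emptyset$. We denote the final matching by $\mu$ and the final enrolment of school $s$ by $e_s$, which may exceed $q_s$.

\paragraph{Costs and equilibrium.}
Student $i$ privately observes a cost $\kappa_i\ge0$, which she pays if she misreports. Conditional on $\omega$, the costs are independent, and the law of $\kappa_i$ depends on $\omega$ only through $t_i$. A strategy maps $(t_i,\kappa_i)$ to a lottery over lists, and equilibrium means Bayes--Nash equilibrium. We use two assumptions, with constants $\sigma,\beta>0$.

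\begin{assumption}\label{as:sincere}
$\Pr(\kappa_i>1\mid t_i)\ge\sigma$ for every $i$ and $t_i$.
\end{assumption}

\begin{assumption}\label{as:density}
$\Pr(\kappa_i\le x\mid t_i)\le\beta x$ for every $i$, $t_i$ and $x\ge0$.
\end{assumption}

The first says that a family is sometimes truthful whatever the incentives. The second rules out a mass of families for whom misreporting is free, and Proposition~\ref{prop:free} dispenses with it.

\subsection{Preliminary Observations}

Given cutoffs $c\in[-\infty,\infty]^S$, student $i$ \emph{clears} school $s$ if $p_{is}\ge c_s$. Let $\nu(c)$ assign each student her favourite among $\emptyset$ and the schools she clears. Let $V_i(c)\in[0,1]$ be her utility from that option, and let $D_s(c)$ be the number of students that $\nu(c)$ assigns to $s$.

The \emph{realized cutoff} $\hat c_s$ is the lowest score among the students assigned to $s$ in the first stage, or $\infty$ if there are none. We abbreviate
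\[
\nu=\nu(\hat c),\qquad V_i=V_i(\hat c),\qquad d_s=D_s(\hat c),\qquad K=|\{i:\mu_i\ne\nu_i\}|.
\]
Since $\mu$ and $\nu$ differ on $K$ students,
\begin{equation}\label{eq:de}
\sum_s(d_s-e_s)^+\le K\qquad\text{and}\qquad\sum_s(e_s-d_s)^+\le K.
\end{equation}

The following two observations hold for every mechanism, state and profile of lists. Their proofs are in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:cutoff}
Every student has $u_i(\mu)\le V_i$. If $i$ is truthful, then $\mu_i=\nu_i$.
\end{lemma}

\begin{lemma}\label{lem:sandwich}
The matching $\nu$ is stable for $d$. With $d^-_s=\max\{d_s-1,0\}$, every student has
\[
u_i(\da(d^-))\le V_i\le u_i(\da(d)).
\]
\end{lemma}

These lemmas do not yet restrict equilibrium play. A mechanism can reward a student for leaving a school off her list, which waives her appeal, and it can punish a truthful list by raising cutoffs. The issue is how many students it can treat in this way.

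\subsection{Incentives}

Fix any strategy profile, and let $\pi_i$ be the probability that $i$ misreports given $t_i$. When $0<\pi_i<1$, define
\begin{align*}
G_i&=\E[u_i(\mu)\mid t_i,\ i\text{ misreports}]-\E[u_i(\mu)\mid t_i,\ i\text{ is truthful}],\\
L_i&=\E[V_i-u_i(\mu)\mid t_i,\ i\text{ misreports}],
\end{align*}
and otherwise set $G_i=L_i=0$. Given $t_i$, her list is independent of the state and of the other lists. So $G_i$ is the gain that she expects from misreporting, before the cost. The quantity $L_i\ge0$ is the value of the claims that she gives up by misreporting.

\begin{proposition}\label{prop:influence}
For every mechanism, prior and strategy profile,
\[
\E\sum_{i\in I}\pi_i(1-\pi_i)(G_i+L_i)^2\le3m.
\]
\end{proposition}

\begin{proof}
We first show that choosing $m$ cutoffs after seeing independent shocks is of limited use. We then apply this to the students' decisions to misreport.

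\paragraph{A maximal inequality.}
A \emph{chain} is a family of subsets of $I$ that is totally ordered by inclusion.

\begin{lemma}\label{lem:max}
Let $(X_i)_{i\in I}$ be independent, bounded, mean-zero random variables, and let $\mathcal C_1,\dots,\mathcal C_m$ be chains. Let $Z$ be the maximum of $\sum_{i\in A_1\cap\dots\cap A_m}X_i$ over $A_1\in\mathcal C_1,\dots,A_m\in\mathcal C_m$. Then, for every $\theta>0$,
\[
\theta\,\E Z\le m+\sum_{i\in I}\log\E e^{\theta X_i}.
\]
\end{lemma}

\begin{proof}
We may add $I$ to every chain. Let $Z_k$ be the same maximum using only the first $k$ chains, so that $Z_0=\sum_iX_i$ and $Z_m=Z$. Fix $k\ge1$, list $\mathcal C_k$ as $J_1\subset\dots\subset J_r=I$, and put
\[
Y_j=\max_{A_1,\dots,A_{k-1}}\ \sum_{i\in J_j\cap A_1\cap\dots\cap A_{k-1}}X_i.
\]
Each sum is a martingale in $j$ for the filtration generated by $(X_i)_{i\in J_j}$, so $(Y_j)$ is a submartingale. Moreover, $Y_r=Z_{k-1}$ and $\max_jY_j=Z_k$. For $\rho>1$, Doob's $L^\rho$ inequality applied to the nonnegative submartingale $e^{\theta Y_j/\rho}$ gives
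\[
\E e^{\theta Z_k}\le\Big(\frac{\rho}{\rho-1}\Big)^{\rho}\,\E e^{\theta Z_{k-1}}.
\]
The factor tends to $e$ as $\rho\to\infty$. Hence $\E e^{\theta Z}\le e^m\prod_i\E e^{\theta X_i}$, and Jensen's inequality finishes the proof.
\end{proof}

\paragraph{Influence on the cutoffs.}
Condition on $\omega$ throughout this step. Let $B_i$ indicate that $i$ misreports. The $B_i$ are independent with means $\pi_i$. Define
\[
a_i=\E[V_i\mid B_i=1]-\E[V_i\mid B_i=0]\in[-1,1],
\]
with $a_i=0$ if $\pi_i\in\{0,1\}$, and put
\[
X_i=a_i(\pi_i-B_i),\qquad v=\sum_i\pi_i(1-\pi_i)a_i^2=\sum_i\E X_i^2.
\]
The covariance of $B_i$ and $V_i$ is $\pi_i(1-\pi_i)a_i$. Since $1-V_i=\int_0^1\one\{V_i\le x\}\,dx$, it follows that
\begin{equation}\label{eq:v}
v=\E\sum_iX_i(1-V_i)=\int_0^1\E\Big[\sum_{i:\,V_i\le x}X_i\Big]dx.
\end{equation}
For fixed $x$ and any cutoffs $c$,
\begin{equation}\label{eq:chains}
\{i:V_i(c)\le x\}=\bigcap_{s\in S}\big\{i:\ u_i(\emptyset)\le x\text{ and }(u_i(s)\le x\text{ or }p_{is}<c_s)\big\}.
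\end{equation}
The set indexed by $s$ depends only on $c_s$ and grows with it, so it ranges over a chain. However the mechanism selects $\hat c$, the sum in \eqref{eq:v} is therefore at most the maximum $Z$ of Lemma~\ref{lem:max} for these chains.

For $y\le1$ we have $e^{\theta y}\le1+\theta y+(e^\theta-1-\theta)y^2$. As $X_i\le1$ and $\E X_i=0$, Lemma~\ref{lem:max} and \eqref{eq:v} give
\[
\theta v\le m+(e^\theta-1-\theta)v.
\]
Taking $\theta=\log2$ yields $v\le m/(2\log2-1)\le3m$.

\paragraph{From influence to gains.}
By Lemma~\ref{lem:cutoff}, $u_i(\mu)=V_i$ when $i$ is truthful. Since $B_i$ is independent of $\omega$ given $t_i$, we obtain $G_i+L_i=\E[a_i\mid t_i]$. The probability $\pi_i$ depends only on $t_i$, so Jensen's inequality bounds the left side of the proposition by $\E v\le3m$.
\end{proof}

Suppose that every student is truthful with probability at least $\sigma$, given her signal. Then the expected number of students who misreport and expect to gain at least $\eta$ from doing so is at most $3m/(\sigma\eta^2)$. This bound does not involve $N$ or the quotas. Appeals thus reduce the manipulability of every mechanism, in this sense, to a bounded number of families per school.

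\subsection{The Classical Ranking Returns}

We can now describe all equilibria of all mechanisms.

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{as:sincere} and~\ref{as:density}, the following hold in every equilibrium of every mechanism followed by strict appeals.
\begin{enumerate}
\item[(i)] The expected number of students who misreport, and hence $\E K$, is at most
\[
(3\beta^2/\sigma)^{1/3}\,m^{1/3}N^{2/3}.
\]
\item[(ii)] In every realization, the capacities $d$ exceed the final enrolments by at most $K$ seats in total, and fall short of them by at most $K$. Every student weakly prefers $\da(d)$ to $\mu$, and every truthful student weakly prefers $\mu$ to $\da(d^-)$. On truthful students, $\mu$ agrees with a matching that is stable for $d$.
\end{enumerate}
\end{theorem}

\begin{proof}
A student misreports often only if she gains a lot, and Proposition~\ref{prop:influence} limits the number of large gains. The preliminary observations then turn the bound on misreports into a comparison with DA.

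\paragraph{Misreporting is rare.}
Gains from misreporting never exceed one, so Assumption~\ref{as:sincere} gives $1-\pi_i\ge\sigma$. Fix a signal with $\pi_i>0$. All misreports cost the same, so student $i$ uses only those with the largest expected gain. That gain is therefore $G_i$, and she misreports only if $\kappa_i\le G_i$. Assumption~\ref{as:density} gives
\begin{equation}\label{eq:br}
\pi_i\le\beta G_i\le\beta(G_i+L_i).
\end{equation}
Hence $\sigma\pi_i^3\le\beta^2\pi_i(1-\pi_i)(G_i+L_i)^2$, which also holds when $\pi_i=0$. By Jensen's inequality and Proposition~\ref{prop:influence},
\[
\Big(\frac1N\,\E\sum_i\pi_i\Big)^3\le\frac1N\,\E\sum_i\pi_i^3\le\frac{3\beta^2m}{\sigma N}.
\]
By Lemma~\ref{lem:cutoff}, only students who misreport count towards $K$. This proves (i).

\paragraph{From reports to seats.}
The claims about capacities are \eqref{eq:de}. Lemmas~\ref{lem:cutoff} and~\ref{lem:sandwich} give $u_i(\mu)\le V_i\le u_i(\da(d))$ for every student. For a truthful student they also give $\mu_i=\nu_i$ and $u_i(\mu)=V_i\ge u_i(\da(d^-))$. Finally, $\nu$ is stable for $d$.
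\end{proof}

Theorem~\ref{thm:main} does not contradict the reversal in CHO, which compares IA after appeals with DA at the published quotas. Their equilibrium assumes free misreporting, but its outcome has the form described here. By their Rejection Lemma it has no justified envy, so it is stable for its own enrolments and weakly dominated by DA with those enrolments.

Conversely, the designer can choose enrolments. Take any capacities $k\ge q$, possibly computed from the lists. Let the first stage seat at each school the $q_s$ lowest-priority students whom DA with capacities $k$ assigns there, or all of them if there are fewer. Under truthful lists, the others win their appeals and the outcome is $\da(k)$.

If misreporting can be free, we cannot expect truthful lists, since many misreports are harmless. The conclusion about outcomes survives, even for approximate equilibria.

\begin{proposition}\label{prop:free}
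Fix any mechanism. Suppose that each student is truthful with probability at least $\sigma$ given her signal, and that nobody could raise $\E u_i(\mu)$ by more than $\varepsilon$ by always being truthful. Then
\[
\E\sum_i\big(V_i-u_i(\mu)\big)\le\sqrt{3mN/\sigma}+\varepsilon N.
\]
If any two options of a student differ in utility by at least $\gamma$, then $\gamma\,\E K$ obeys the same bound.
\end{proposition}

\begin{proof}
By the Cauchy--Schwarz inequality and Proposition~\ref{prop:influence},
\[
\E\sum_i\pi_i(G_i+L_i)\le\Big(N\cdot\E\sum_i\pi_i(G_i+L_i)^2\Big)^{1/2}\le\sqrt{3mN/\sigma}.
\]
The hypothesis says that $\E[\pi_iG_i]\ge-\varepsilon$, and Lemma~\ref{lem:cutoff} gives $\E[\pi_iL_i]=\E[V_i-u_i(\mu)]$. This proves the first claim. Each student counted in $K$ contributes at least $\gamma$ to the sum, which proves the second.
\end{proof}

Under Assumption~\ref{as:sincere} alone, every equilibrium meets the hypothesis with $\varepsilon=0$. Part (ii) of Theorem~\ref{thm:main} then holds with ``truthful'' replaced by ``not counted in $K$''.

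\subsection{Only Enrolments Matter}

Theorem~\ref{thm:main} places the outcome between two DA matchings that differ by one seat per school. In special markets those matchings are far apart, because one seat can stop a long chain of rejections. Idiosyncratic outside options rule this out.

\begin{assumption}\label{as:outside}
Conditional on all scores and all utilities for schools, the utilities $u_i(\emptyset)$ are independent, and each has density at least $\lambda>0$ on $[0,1]$.
\end{assumption}

\begin{theorem}\label{thm:equiv}
Under Assumption~\ref{as:outside}, for every mechanism and strategy profile,
\begin{align}
\lambda\,\E\sum_i\big|u_i(\mu)-u_i(\da(e))\big|&\le3\,\E K+12\sqrt{mN},\label{eq:equiv}\\
\lambda\,\E\sum_i\big(u_i(\mu)-u_i(\da(q))\big)^+&\le\E\sum_s(e_s-q_s)^++\E K+6\sqrt{mN}.\label{eq:price}
\end{align}
\end{theorem}

\begin{proof}
Lowering cutoffs cannot raise utilities much without drawing students away from their outside options. We prove this uniformly over all cutoffs, which lets us apply it to those that the mechanism selects.

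\paragraph{A uniform estimate.}
Condition on the scores and the utilities for schools. Let $z_i=u_i(\emptyset)$, with distribution function $H_i$. Let $w_i(c)$ be the maximum of zero and the utilities of the schools that $i$ clears, so that $V_i(c)=\max\{w_i(c),z_i\}$. The number of students whom $\nu(c)$ assigns to a school, and its mean, are
\[
T(c)=\sum_i\one\{z_i<w_i(c)\},\qquad\bar T(c)=\sum_iH_i(w_i(c)).
\]
Put $\Delta=\sup_c(T(c)-\bar T(c))+\sup_c(\bar T(c)-T(c))$. We claim that $\E\Delta\le6\sqrt{mN}$.

Let $g_i(c)=\one\{z_i\ge w_i(c)\}$, let $g_i'$ be the same function of an independent copy of $z_i$, and let $\xi_i$ be independent uniform signs. By Jensen's inequality and symmetry, each supremum in $\Delta$ has expectation at most
\[
\E\sup_c\sum_i\xi_i\big(g_i(c)-g_i'(c)\big)\le2\,\E\sup_c\sum_i\xi_ig_i(c).
\]
Given the $z_i$, the set of students with $g_i(c)=1$ is $\bigcap_s\{i:u_i(s)\le z_i\text{ or }p_{is}<c_s\}$, an intersection of members of $m$ chains. Since $\log\E e^{\theta\xi_i}\le\theta^2/2$, Lemma~\ref{lem:max} with $\theta=\sqrt{2m/N}$ gives $\E\sup_c\sum_i\xi_ig_i(c)\le\sqrt{2mN}$. Thus $\E\Delta\le4\sqrt{2mN}\le6\sqrt{mN}$.

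\paragraph{Gains require seats.}
Take any cutoffs $c$ and $\tilde c$, and let $c'$ be their coordinatewise minimum. Then
\[
\lambda\big(V_i(c)-V_i(\tilde c)\big)^+\le\lambda\big(w_i(c')-w_i(\tilde c)\big)\le H_i(w_i(c'))-H_i(w_i(\tilde c)).
\]
The right side sums over $i$ to $\bar T(c')-\bar T(\tilde c)\le T(c')-T(\tilde c)+\Delta$.

Lowering the cutoffs of other schools cannot raise the demand for $s$. Hence $D_s(c')\le D_s(c)$ if $c_s<\tilde c_s$, and $D_s(c')\le D_s(\tilde c)$ otherwise. As $T=\sum_sD_s$, we conclude that
\begin{equation}\label{eq:seats}
\lambda\sum_i\big(V_i(c)-V_i(\tilde c)\big)^+\le\sum_{s:\,c_s<\tilde c_s}\big(D_s(c)-D_s(\tilde c)\big)^++\Delta.
\end{equation}

\paragraph{Comparison with DA.}
For capacities $k$, let $c^k_s=-\infty$ if $s$ has an empty seat under $\da(k)$. Otherwise let $c^k_s$ be the lowest score among its students, or $\infty$ if $k_s=0$. Stability gives $\da(k)=\nu(c^k)$. Also $D_s(c^k)\le k_s$, with equality whenever $c^k_s>-\infty$. Applying \eqref{eq:seats} to $\hat c$ and $c^k$ in both orders gives, for all $k$ simultaneously,
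\begin{align*}
\lambda\sum_i\big(V_i-u_i(\da(k))\big)^+&\le\sum_s(d_s-k_s)^++\Delta,\\
\lambda\sum_i\big(u_i(\da(k))-V_i\big)^+&\le\sum_s(k_s-d_s)^++\Delta.
\end{align*}
For $k=e$, both right sides are at most $K+\Delta$ by \eqref{eq:de}. Since $\sum_i|u_i(\mu)-V_i|\le K$ and $\lambda\le1$, we obtain \eqref{eq:equiv}. For \eqref{eq:price}, use the first inequality with $k=q$, together with $u_i(\mu)\le V_i$ and $\sum_s(d_s-q_s)^+\le\sum_s(e_s-q_s)^++K$.
\end{proof}

Under all three assumptions, Theorem~\ref{thm:main} makes the right side of \eqref{eq:equiv} of order $(m/N)^{1/3}$ per student in every equilibrium. Equilibrium payoffs are then determined by the final enrolments, up to that error. Inequality \eqref{eq:price} prices any reversal of the classical ranking. It counts the gains of winners and ignores the losses of others, and it includes all indirect effects. A fixed average gain over $\da(q)$ in a district with large schools requires a number of extra seats proportional to $N$.

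\subsection{The Limits of Review}

The next two results show how much control the designer keeps. Their proofs are in Appendix~\ref{app:proofs}.

\begin{proposition}\label{prop:tight}
Let $m$ be even, let every quota be $q\ge9$, let $N=mq$, and let costs be uniform on $[0,2]$. There are preferences, strict priorities, a mechanism and an equilibrium in which both of the following have expectation at least $m^{1/3}N^{2/3}/35$:
\begin{enumerate}
\item[(i)] the number of students who misreport;
\item[(ii)] the least value of $\sum_s(k_s-e_s)^+$ over capacities $k$ for which $\da(k)$ weakly Pareto dominates $\mu$.
\end{enumerate}
\end{proposition}

The mechanism opens a pair of schools only if enough high-priority students waive their claim to the better one. A waiver then works like a costly vote, and about $q^{2/3}$ students cast one. The same construction shows that Assumption~\ref{as:sincere} cannot be dropped: without it, the mechanism can demand unanimity and obtain it.

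Ties give the designer a second instrument, because the strict rule does not review how they are broken. Fix weak priorities. Let $\tau$ be the largest number of students that can be seated, within the quotas, so that all students at the same school have the same score there. Strict priorities give $\tau=\min\{m,N\}$.

\begin{proposition}\label{prop:ties}
With weak priorities and under Assumptions~\ref{as:sincere} and~\ref{as:density}, the expected share of students who misreport is at most
\[
\Big(\frac{2\beta^2(3m/\sigma+\tau)}{N}\Big)^{1/3}
\]
in every equilibrium of every mechanism followed by strict appeals. If costs are uniform on $[0,2]$, then for some preferences, mechanism and equilibrium this share is $\tau/(2N)$. For such costs, the worst-case share vanishes along a sequence of districts if and only if $\tau/N\to0$.
\end{proposition}

Review therefore disciplines every mechanism when schools are large and rank applicants finely, for example by distance or by examination. When a fixed share of seats can be allocated within priority classes, the choice of mechanism still matters for incentives.

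\section{Conclusion}\label{sec:conclusion}

When schools are large, priorities are strict and some families are always truthful, a right to appeal priority violations leaves the designer little to design. Almost all families report truthfully under every mechanism, and the outcome is close to that of DA at the enrolments that emerge. What the first stage still decides is how many students each school takes. Comparisons of mechanisms under review should therefore hold enrolments fixed or charge for the seats added. Our argument relies on a truthful family being able to list, and then claim, every school where it outranks an admitted child. Caps on list length and incomplete take-up of appeals weaken that protection, and we leave their effect open.

\appendix

\section{Proofs Omitted in Main Text}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:cutoff}}

A student clears her first-stage school and every school at which her appeal is upheld. Hence $u_i(\mu)\le V_i$.

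Let $i$ be truthful. If $\nu_i$ is $\emptyset$ or her first-stage school, it is available to her at the end. Otherwise $\nu_i$ is a school that she prefers to both, so she listed it and appeals to it. She clears its cutoff and is not the student who sets that cutoff, so her score is strictly higher and the appeal is upheld. In each case $\mu_i=\nu_i$. \qed

\subsection{Proof of Lemma~\ref{lem:sandwich}}

Under $\nu$, school $s$ has exactly $d_s$ students, and nobody has an option worse than $\emptyset$. If $i$ prefers $s$ to $\nu_i$, then she does not clear $s$, while every student at $s$ does. So $\nu$ is stable for $d$, and every student weakly prefers $\da(d)$ to it.

Let $\eta=\da(d^-)$. Let $X$ be the set of schools $s$ such that some student $i$ with $\eta_i=s$ does not clear $s$. Take $s\in X$, such a student $i$, and any $j$ with $\nu_j=s$. Then $p_{js}\ge\hat c_s>p_{is}$. As $\eta$ has no justified envy, $j$ weakly prefers $\eta_j$ to $s$. So either $\eta_j=s$, or $\eta_j$ is a school that $j$ prefers to $\nu_j$ and therefore does not clear. In both cases $\eta_j\in X$.

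Every student whom $\nu$ assigns to a school in $X$ is thus assigned to a school in $X$ by $\eta$, which gives $\sum_{s\in X}d_s\le\sum_{s\in X}d_s^-$. Each $s\in X$ has a student under $\eta$, so $d_s^-=d_s-1$. Hence $X$ is empty. Every student seated by $\eta$ therefore clears her school, and $V_i\ge u_i(\eta)$ for all $i$. \qed

\subsection{Proof of Proposition~\ref{prop:tight}}

\paragraph{The district.}
Split the schools into $m/2$ pairs. Each pair $(a,b)$ has $q$ \emph{high} and $q$ \emph{low} students of its own. Outside options are worth zero. High students have $u_i(a)=1$ and $u_i(b)=1-1/q$, low students have $u_i(a)=1$, and all other utilities are negative. High students outrank low students at $a$. All of this is commonly known.

Let $h=\lfloor(q/9)^{2/3}\rfloor\ge1$. If at least $h$ high students of a pair submit the one-school list $(b)$, the mechanism assigns all its high students to $b$ and all its low students to $a$. Otherwise it leaves both schools empty.

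\paragraph{The equilibrium.}
A low student's list does not affect the first stage, so by Lemma~\ref{lem:cutoff} truth-telling is optimal for her. For a high student, every list other than $(b)$ produces the same first stage, so none is better than the truthful one.

Suppose that the other high students of her pair submit $(b)$ independently with probability $\pi$, and let $Y\sim\mathrm{Bin}(q-1,\pi)$ be the number who do. The list $(b)$ gives her $b$ if $Y\ge h-1$. The truthful list gives her $a$ on appeal if $Y\ge h$. Otherwise she gets $\emptyset$. Her gain from $(b)$ is
\[
\Gamma(\pi)=(1-1/q)\,\Pr(Y\ge h-1)-\Pr(Y\ge h)\ \ge\ \Pr(Y=h-1)-1/q.
\]
At $\pi=h/q$,
\[
\Pr(Y=h-1)=\binom qh\pi^h(1-\pi)^{q-h}\ge\frac1{\sqrt{8h}}\ge\frac{3h}q.
\]
The first inequality is a standard binomial estimate \citep[Chapter 10]{ms}, and the second follows from $h^{3/2}\le q/9$. Thus $\Gamma(h/q)\ge2h/q$, while $\Gamma(1/2)\le1$. By continuity, some $\pi^*\in[h/q,1/2]$ satisfies $\Gamma(\pi^*)=2\pi^*$.

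Let each high student submit $(b)$ when $\kappa_i\le2\pi^*$, and let everybody be truthful otherwise. A high student then misreports with probability $\pi^*$, so this is an equilibrium.

\paragraph{The two counts.}
The expected number of misreports is $(m/2)q\pi^*\ge mh/2$.

A binomial variable with integer mean has that mean as its median \citep{kb}. So in each pair, at least $h$ students misreport with probability at least $1/2$. In that event, $\mu$ places all low students at $a$, and the students who misreport stay at $b$. Hence $e_a\le2q-h$. A matching that weakly Pareto dominates $\mu$ must keep the low students at $a$. If it has no justified envy, it must place all high students there too, so $k_a\ge2q\ge e_a+h$. The quantity in (ii) therefore has expectation at least $mh/4$. Finally,
\[
\frac{mh}4\ge\frac m8\Big(\frac q9\Big)^{2/3}\ge\frac{m^{1/3}N^{2/3}}{35}.
\]

To see that Assumption~\ref{as:sincere} is needed, take $h=q$ and costs uniform on $[0,1/2]$. It is an equilibrium for every high student to submit $(b)$, since each is pivotal and gains $1-1/q>1/2$. Half of all students then misreport and have justified envy, however large $q$ is. \qed

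\subsection{Proof of Proposition~\ref{prop:ties}}

\paragraph{Upper bound.}
Let $W_i$ be the utility of $i$'s favourite among $\emptyset$ and the schools with $p_{is}>\hat c_s$. Call $i$ \emph{marginal} if the first stage assigns her to a school $s$ with $p_{is}=\hat c_s$. At most $\tau$ students are marginal. As in Lemma~\ref{lem:cutoff}, a truthful student has $u_i(\mu)\ge W_i$. Every student has $u_i(\mu)\le W_i+\one\{i\text{ is marginal}\}$.

For $0<\pi_i<1$, put
\begin{align*}
A_i&=\E[W_i\mid t_i,\ i\text{ misreports}]-\E[W_i\mid t_i,\ i\text{ is truthful}],\\
b_i&=\Pr(i\text{ is marginal}\mid t_i,\ i\text{ misreports}),
\end{align*}
and set both to zero otherwise. Then $G_i\le A_i+b_i$ and $\E\sum_i\pi_ib_i\le\tau$. The proof of Proposition~\ref{prop:influence} applies to $W_i$, with $p_{is}\le c_s$ in place of $p_{is}<c_s$ in \eqref{eq:chains}. It gives $\E\sum_i\pi_i(1-\pi_i)A_i^2\le3m$.

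In equilibrium, $1-\pi_i\ge\sigma$, and $\pi_i\le\beta G_i$ as in \eqref{eq:br}. Since $b_i^2\le b_i$,
\[
\pi_i^3\le\beta^2\pi_i(A_i+b_i)^2\le2\beta^2\Big(\frac{\pi_i(1-\pi_i)A_i^2}{\sigma}+\pi_ib_i\Big).
\]
Summing, taking expectations and applying Jensen's inequality gives the bound.

\paragraph{Lower bound.}
Take a matching that attains $\tau$. Each student seated by it values her school at one and $\emptyset$ at zero. All other schools are worse than $\emptyset$ for her, and the remaining students prefer $\emptyset$ to every school. The mechanism gives each of the $\tau$ students her school if she misreports, and seats nobody else. These students are tied with everybody admitted to their school, so they cannot win an appeal there. Each therefore misreports exactly when $\kappa_i<1$, which has probability $1/2$.

Finally, $\tau\ge\min\{m,N\}$, so $\tau/N\to0$ implies $m/N\to0$. The two bounds give the stated equivalence. \qed

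\section{Other Uphold Rules}\label{app:rules}

\paragraph{Probabilistic appeals.}
CHO's probabilistic rule upholds every appeal that the strict rule upholds, and each other appeal independently with a fixed probability. Draw these successes in advance for all student--school pairs, and include them in $\omega$ without revealing them to students. Call a successful draw a \emph{ticket}, and say that $i$ clears $s$ if $p_{is}\ge c_s$ or she holds a ticket for $s$.

Lemma~\ref{lem:cutoff} holds with this definition. Identity \eqref{eq:chains} holds once $u_i(\emptyset)$ is replaced by the best utility among $\emptyset$ and her ticket schools. Hence Propositions~\ref{prop:influence} and~\ref{prop:free} and part (i) of Theorem~\ref{thm:main} are unchanged.

Now move the ticket holders to the top of each school's priority order. A student who clears a school then outranks every student who does not, which is the only property of priorities used in Lemma~\ref{lem:sandwich}. So part (ii) of Theorem~\ref{thm:main} holds for DA and stability under these modified priorities.

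\paragraph{Weak appeals.}
With weak priorities, CHO also consider a rule that upholds an appeal by a student who is tied with, or outranks, somebody admitted. An appeal to $s$ then succeeds exactly when $p_{is}\ge\hat c_s$, so Lemma~\ref{lem:cutoff} holds. Under any tie-breaking, a student who clears a school outranks every student who does not, so Lemma~\ref{lem:sandwich} holds as well. Propositions~\ref{prop:influence} and~\ref{prop:free} and Theorem~\ref{thm:main} therefore apply to all weak priorities under this rule, with no dependence on $\tau$.

\end{document}
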